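\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\oW}{\overline W}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dive}{\operatorname{div}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ass}[theo]{Assumptions}
\theoremstyle{definition}
\newtheorem{exams}[theo]{Examples}
\newtheorem{rem}[theo]{Remark}
\newtheorem{nota}[theo]{Notations}
\numberwithin{equation}{section}

\title{Multidimensional stability of ZND detonations in the
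small heat release and high overdrive limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the reactive Euler equations of a polytropic gas with a one-step
Arrhenius reaction, we determine the multidimensional spectral stability of
planar ZND detonations in the two classical limits where the reaction zone has
small amplitude. Our first main result concerns small heat release $q$. On one
side of an explicit curve in the plane of Mach number and activation energy,
the detonation satisfies a uniform Evans condition for all small $q$. On the
other side it has, for all small $q$, a growing mode with transverse wave number
of order $q^{-1/2}$. Our second concerns high overdrive, where stability is
decided by an explicit critical heat release depending only on the adiabatic
exponent. The proofs adapt the reduction of small-amplitude boundary layers to
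constant layers due to Gu\`es, M\'etivier, Williams and Zumbrun. That reduction
fails at glancing frequencies, where we use a symmetrizer that exploits the
gradient of the profile. These appear to be the first proofs that a ZND
detonation with positive heat release is stable to all multidimensional normal
modes.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

This paper concerns the stability, in several space dimensions, of planar
detonations of the Zeldovich--von Neumann--D\"oring (ZND) model. Such a wave
consists of a gas-dynamical shock followed by a smooth reaction zone. Its
normal mode theory was set up by Erpenbeck \cite{E1,E2,E3} in the 1960's. Two
limits have been singled out since then, small heat release and high overdrive,
because in both the reaction zone becomes a weak perturbation of a constant
state. Zumbrun \cite{Z} proved that both limits are stable to one-dimensional
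perturbations. For multidimensional perturbations there are numerical studies,
formal expansions at bounded wave number \cite{CHW,SS}, and theorems on large
wave numbers for a fixed profile \cite{LWZ1,LWZ2}. To our knowledge, stability at
all frequencies has not been proved in either limit, or for any other detonation
with positive heat release.

We regard the reaction zone as a small-amplitude noncharacteristic boundary
layer attached to the shock. For viscous boundary layers, Gu\`es, M\'etivier,
Williams and Zumbrun \cite{GMWZ} showed that uniform Evans stability at small
amplitude is equivalent to that of the limiting constant layer. They compare the
two problems directly at bounded frequencies, use tracking and symmetrizers at
high frequencies, and express the Evans condition as an estimate on boundary
values. We follow this plan. Without viscosity, however, sound waves traveling
almost parallel to the front stay in the reaction zone for a long time, and the
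constant layer does not determine their behavior.

Our results are the following: (i) outside any conic neighborhood of the
glancing frequencies, the reduction to the constant layer holds uniformly in
frequency; (ii) at high glancing frequencies there is an explicit symmetrizer,
provided two scalar inequalities are compatible; (iii) in the small heat release
limit this compatibility decides stability, except on one curve of parameters;
and (iv) in the high overdrive limit stability is decided by an explicit critical
value of the heat release.

\subsection{Equations and assumptions}

Consider, for $(x,x_2)\in\RR^2$, the reactive Euler equations
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\rho_t+\dive(\rho\bu)=0,\qquad
(\rho\bu)_t+\dive(\rho\bu\otimes\bu)+\nabla p=0,\\
&(\rho e)_t+\dive((\rho e+p)\bu)=0,\qquad
(\rho Y)_t+\dive(\rho Y\bu)=-\rho Y\varphi .
\end{aligned}\right.
\end{equation}
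Here $\bu=(u,u_2)$ is the velocity and $Y$ the mass fraction of reactant.

\begin{ass}
\textup{(H1)} The gas is polytropic: $p=\rho T$ and
$e=\frac{T}{\gamma-1}+\frac12|\bu|^2+qY$, with $\gamma>1$ and heat release $q>0$.

\textup{(H2)} Behind the shock the rate is $\varphi=k_0\exp(-E_a/T)$, with $k_0>0$
and $E_a\ge0$. Near the unburnt state, $\varphi=0$.
\end{ass}

The sound speed is $c=\sqrt{\gamma T}$. Set
\[
P=\gamma^{-1}\log p,\qquad S=P-\log\rho,\qquad
\sigma=(\gamma-1)qY\varphi/c^2 ,
\]
so that $\log T=(\gamma-1)P+S$. With $D_t=\D_t+\bu\cdot\nabla$, smooth solutions
satisfy
\begin{equation}\label{noncons}
D_tP+\dive\bu=\sigma,\quad D_t\bu+c^2\nabla P=0,\quad
D_tS=\sigma,\quad D_t\log Y=-\varphi .
\end{equation}

\subsection{Detonation profiles}

A \emph{ZND detonation} is a steady solution depending only on $x$, with $u_2=0$.
For $x<0$ it is a constant state $(\rho_-,u_-,T_-)$ with $Y=1$ and $u_->c_-$. It has
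a shock at $x=0$, and is smooth and subsonic for $x>0$. The subscripts $0$ and
$\infty$ denote values at $x=0+$ and $x=+\infty$. The dimensionless parameters are
\[
m=c_-^2/u_-^2\in(0,1),\qquad Q=q/T_-,\qquad E=E_a/T_-,\qquad \theta=E_a/T_0 .
\]
Thus $m^{-1/2}$ is the Mach number of the detonation. We also write
\[
\beta=c^2-u^2,\qquad \kappa=\varphi/u,\qquad \Theta=E_a/T,\qquad M=u_0/c_0 .
\]
We choose units so that $\rho_-=u_-=1$ and $\kappa(0+)=1$. Then
\begin{equation}\label{scaled}
q=Qm/\gamma,\qquad \theta=Em/c_0^2,
\end{equation}
and the Rankine--Hugoniot conditions give
\begin{equation}\label{vN}
u_0=\frac{\gamma-1+2m}{\gamma+1},\qquad
c_0^2=u_0\frac{2\gamma-(\gamma-1)m}{\gamma+1},\qquad \beta_0=u_0(1-m).
\end{equation}
For $x>0$, \eqref{noncons} reduces to
\begin{equation}\label{profile}
u'=c^2\sigma/\beta,\qquad P'=-uu'/c^2,\qquad S'=\sigma/u,\qquad Y'=-\kappa Y .
\end{equation}
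The profile in $x>0$ is thus determined by $(\gamma,m,\theta,q)$. It exists for
small $q$, also at $m=0$; see Lemma \ref{proflem}.

The \emph{small heat release limit} is $q\to0$ with $m$ and $\theta$ fixed. The
\emph{high overdrive limit} is $m\to0$ with $Q$ and $E$ fixed. In the latter, $q$ and
$\theta$ are $O(m)$ by \eqref{scaled}; this rescaling is the one used in \cite{Z}.

\subsection{The linearized problem and the uniform Evans condition}

Let $\oW=(P,u,0,S,\log Y)$ be the profile. Perturb it by $e^{\tau t+i\eta x_2}W(x)$,
$W=(\pi,a,b,s,y)$, and move the shock to $x=\psi e^{\tau t+i\eta x_2}$. Here
$\re\tau>0$ and $\eta\in\RR$. The incoming flow is supersonic, so a bounded
perturbation vanishes in $x<0$. With $\vartheta=(\gamma-1)\pi+s$, the linearization
of \eqref{noncons} in $x>0$ is
\begin{equation}\label{lin}
\left\{\begin{aligned}
(\tau+u\D_x)\pi+a'+i\eta b&=\sigma(y+(\Theta-1)\vartheta)-P'a,\\
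(\tau+u\D_x)a+c^2\pi'&=-u'a+uu'\vartheta,\\
(\tau+u\D_x)b+i\eta c^2\pi&=0,\\
(\tau+u\D_x)s&=\sigma(y+(\Theta-1)\vartheta)-S'a,\\
(\tau+u\D_x)y&=\kappa(a-u\Theta\vartheta).
\end{aligned}\right.
\end{equation}
The linearized jump conditions, derived in Appendix \ref{jump}, are
\begin{equation}\label{bc}
W(0)=\psi\big(J-\oW'(0)\big),
\end{equation}
\begin{equation}\label{J}
J=\frac2{\gamma+1}\Big(-\frac{2u_0\tau}{c_0^2},\ (1+m)\tau,\ i(1-m)\eta,\
-2\tau\Big(\frac{u_0}{c_0^2}-\frac m{u_0}\Big),\ 0\Big).
\end{equation}

Let $\EE^-(\tau,\eta)\subset\CC^5$ be the space of values $W(0)$ of bounded solutions
of \eqref{lin}. It is a hyperplane, and these solutions decay exponentially
(Lemma \ref{dim}). Put $r=\max(|\tau|,|\eta|)$ and define the normalized \emph{Evans
function}
\begin{equation}\label{evans}
D(\tau,\eta)=r^{-1}\operatorname{dist}\big(J-\oW'(0),\ \EE^-(\tau,\eta)\big).
\end{equation}
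Its zeros are exactly the growing normal modes, that is, the zeros of
Erpenbeck's stability function. The factor $r^{-1}$ removes the translational
zero at the origin.

\begin{defi}
The detonation satisfies the \emph{uniform Evans condition} if $D$ has a positive
lower bound on $\{\re\tau>0,\ \eta\in\RR\}$. It is \emph{unstable} if $D$ vanishes at
some point of this set.
\end{defi}

\begin{rem}
The results below hold in every dimension $d\ge2$. By rotational invariance only
the length of the transverse wave vector matters. The remaining velocity
components satisfy $(\tau+u\D_x)b^\perp=0$ and decouple.
\end{rem}

\subsection{Verification of the Evans condition for weak reaction zones}

Define
\begin{equation}\label{nN}
n=\frac{2-\gamma-3m}{1-m},\qquad N=n+(\gamma-1)(\theta-1),\qquad
\Lambda=\frac{2n}{m}-N .
\end{equation}

\begin{theo}[Small heat release]\label{thm1}
Fix $\gamma>1$, $m\in(0,1)$ and $\theta\ge0$.

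(a) If $n<0$ or $\Lambda>0$, the detonation satisfies the uniform Evans condition for
all sufficiently small $q>0$, with a lower bound independent of $q$.

(b) If $n>0$ and $\Lambda<0$, the detonation is unstable for all sufficiently small
$q>0$. There is a growing mode with $\eta\asymp q^{-1/2}$ and $\re\tau\asymp q$.
\end{theo}

The parameters not covered form the curve separating the two regions. For the
second limit set
\begin{equation}\label{Qstar}
Q_*(\gamma)=\frac{8\gamma^2}{(\gamma+1)(3\gamma-\gamma^2-1)^2}
\quad\text{if }\ 1<\gamma<\frac{3+\sqrt5}2,
\end{equation}
and $Q_*(\gamma)=+\infty$ for larger $\gamma$.

\begin{theo}[High overdrive]\label{thm2}
Fix $\gamma>1$, $Q>0$ and $E\ge0$.

(a) If $Q<Q_*(\gamma)$, the detonation satisfies the uniform Evans condition for all
sufficiently small $m>0$. More precisely, $D\ge m/C$ with $C$ independent of $m$.

(b) If $Q>Q_*(\gamma)$, the detonation is unstable for all sufficiently small $m>0$.
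There is a growing mode with $\eta$ independent of $m$ and $\re\tau\asymp m^2$.
\end{theo}

\begin{exams}
If $\gamma\ge2$, or if the squared Mach number is less than $3/(2-\gamma)$, then $n<0$.
Small heat release is then stable for every activation energy. If $n>0$, the
dividing value of $\theta$ is
\[
\theta_*=1+\frac{(2-m)(2-\gamma-3m)}{(\gamma-1)\,m(1-m)} .
\]
For $\gamma=7/5$ at Mach number $3$ this is $\theta_*=55/4$. For $\gamma=6/5$ one finds
$Q_*\approx3.89$. Above that heat release the detonation is unstable at every
sufficiently high overdrive, whatever the fixed activation energy.
\end{exams}

\subsection{Discussion and open problems}

Theorems \ref{thm1} and \ref{thm2} extend the one-dimensional theorems of \cite{Z} to
several dimensions and show that neither remains true without a further
condition. The limiting shock in Theorem \ref{thm1} is always uniformly stable in
the sense of Majda \cite{Ma}. Part (b) therefore shows that the equivalence proved
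in \cite{GMWZ} for viscous layers has no unconditional analogue here.

The role of the monotonicity of $\beta$ was discovered by Erpenbeck \cite{E3}. For
small $q$, our cases $n<0$ and $n>0$ are his profiles of type D and type I. He gave an
integral criterion for instability of type I profiles as $\eta\to\infty$, which was
made rigorous by Lafitte, Williams and Zumbrun \cite{LWZ1}. The same authors proved
that a fixed profile of type D has no growing modes beyond some wave number
\cite{LWZ2}. The instability in Theorem \ref{thm1}(b) is of Erpenbeck's kind, and we
claim no new mechanism for it. The main new assertions are the stability
statements, which hold at all frequencies, include profiles of type I, and reach
the instability thresholds. We do not use the results of \cite{E3,LWZ1,LWZ2}, and no
turning point analysis is needed.

Short and Stewart \cite{SS} expanded the dispersion relation formally in the heat
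release, at fixed wave number. They found stability at finite overdrive, and
observed that at large overdrive the answer depends on the relative size of the
heat release and the Mach number. Clavin, He and Williams \cite{CHW} carried out a
related formal analysis for $\gamma$ near $1$. Proposition \ref{born} is a rigorous
expansion of this type. Theorem \ref{thm1}(b) shows that the prediction of stability
at finite overdrive does not extend to all wave numbers.

The symmetrizer of Section \ref{HF} combines Kreiss's construction for a glancing
block \cite{K} with a multiplier of Rellich--Morawetz type. The following heuristic,
which plays no part in the proofs, explains why it is sharp. When $n>0$, a sound
ray leaving the shock at an angle of order $\sqrt q$ is bent back to it. The reaction
amplifies the ray by a factor $1+O(\sqrt q)$ per bounce, and the shock absorbs a
fraction of the same order. The sign of $\Lambda$ says which effect is larger.

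Our results are spectral. We do not prove nonlinear stability, and we do not
decide the borderline cases $Q=Q_*$ and the curve left out of Theorem \ref{thm1}. It
would also be interesting to treat several reactions, where the two effects just
described are no longer proportional throughout the reaction zone.

\medskip
{\bf Plan of the paper.} In Section \ref{prelim} we rewrite the eigenvalue equations
in acoustic variables. Section \ref{reduction} compares them with those of the
constant layer, and Section \ref{HF} treats high glancing frequencies. Theorem
\ref{thm1} is proved in Section \ref{weak} and Theorem \ref{thm2} in Section
\ref{over}. The jump conditions are linearized in Appendix \ref{jump}.

\begin{nota}
Throughout, $\gamma$ is fixed, $(m,\theta)$ ranges over a compact subset of
$[0,1)\times[0,\infty)$, and $q$ is small. Constants $C$ and those in $O(\cdot)$ are
uniform in these parameters, in $x$, and in the frequency. Dependence on auxiliary
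numbers $\delta,R,L$ is stated where it occurs. Reflection in $x_2$ and complex
conjugation leave $D$ unchanged, so we always take $\eta\ge0$ and $\im\tau\ge0$.
\end{nota}

\section{The eigenvalue equations in acoustic variables}\label{prelim}

\subsection{Estimates on the profile}

\begin{lem}\label{proflem}
For small $q$ the profile exists on $[0,\infty)$. The functions $u,c,\beta,\kappa,\Theta$
have derivatives $O(\sigma)$. They differ from their values at $0$ by $O(q)$ and from
their limits by $O(\sigma)$. Moreover $\sigma>0$, $\sigma'=-(1+O(q))\sigma$, and
\begin{align}
\sigma&=(\gamma-1)q\,u_0c_0^{-2}e^{-x}+O(q^2e^{-x/2}),\label{sigma}\\
\beta'&=\sigma\big(c_0^2n/u_0+O(q)\big),\label{betaprime}\\
\beta-\beta_\infty&=-(\gamma-1)q\,n\,e^{-x}+O(q^2e^{-x/2}).\label{well}
\end{align}
\end{lem}

\begin{proof}
We have $\sigma=(\gamma-1)u c^{-2}\,(q(1-Y))'$. Hence \eqref{profile} is a regular
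autonomous system for $(u,P,S)$ in the variable $q(1-Y)\in[0,q]$, with data
\eqref{vN}. This gives existence and the first assertions. Since $\kappa=1+O(q)$, we
have $Y=e^{-x}+O(qe^{-x/2})$, which gives \eqref{sigma}. From
$(c^2)'=c^2((\gamma-1)P'+S')$ we obtain
\[
\beta'=\frac{c^2\sigma}{u}\cdot\frac{c^2-(\gamma+2)u^2}{\beta}.
\]
By \eqref{vN} the last quotient equals $n$ at $x=0$. This proves \eqref{betaprime},
and \eqref{well} follows by integration.
\end{proof}

Let $\omega(x)=\sqrt{\tau^2+\beta(x)\eta^2}$ be the principal root. Both $\tau$ and
$\omega$ lie in the closed first quadrant. Also $\re\omega\ge\re\tau$, because
$2(\re\omega)^2=|\omega^2|+\re\omega^2\ge|\tau^2|+\re\tau^2$. Therefore
\begin{equation}\label{mu}
\mu_\pm=(u\tau\pm c\omega)/\beta\qquad\text{satisfy}\qquad\re\mu_-<0<\re\mu_+ .
\end{equation}

\begin{lem}\label{dim}
For $\re\tau>0$, $\EE^-(\tau,\eta)$ has dimension $4$ and is holomorphic in $\tau$.
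Bounded solutions of \eqref{lin} decay exponentially.
\end{lem}

\begin{proof}
Solved for $W'$, the system has a coefficient matrix that is holomorphic in $\tau$ and
converges exponentially as $x\to\infty$. The limit has the eigenvalues $\mu_\pm(\infty)$
and $-\tau/u_\infty$, the last with multiplicity three. None is imaginary. For such
systems the bounded solutions decay exponentially, and their initial values form a
holomorphic family of subspaces with the dimension of the limiting stable subspace
\cite{Co,GZ}.
\end{proof}

\subsection{Acoustic and convected variables}

If $W$ is a bounded solution of \eqref{lin} and $\psi\in\CC$, we call $U=W+\psi\oW'$ a
\emph{front-fixed solution}. Its components are again denoted by $(\pi,a,b,s,y)$. The
part $w=(\pi,a,b,s)$ decays exponentially and $y$ is bounded. Since $\oW'$ solves
\eqref{lin} with $\tau=\eta=0$, $U$ solves \eqref{lin} with
\begin{equation}\label{source}
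\psi\,(\tau P',\ \tau u',\ -i\eta uu',\ \tau S',\ -\tau\kappa)
\end{equation}
added to the right sides. By \eqref{evans}, for any $\psi\ne0$, the number
$r|\psi|D(\tau,\eta)$ is the least $|h|$ for which some such solution satisfies
\begin{equation}\label{defect}
U(0)=\psi J+h,\qquad\text{equivalently}\qquad W(0)=\psi(J-\oW'(0))+h .
\end{equation}
Define
\[
\chi=\frac{i\eta ub-\tau a}{r},\qquad v=\frac{\tau b+i\eta(c^2\pi+ua)}{r},\qquad
\cE=\sigma\big(|U|+r|\psi|\big).
\]

\begin{lem}\label{system}
Front-fixed solutions satisfy
\begin{equation}\label{sys}
\left\{\begin{aligned}
\pi'&=\frac{u\tau}\beta\pi+\frac r\beta\chi+O(\cE),\\
\chi'&=\frac{u\tau}\beta\chi+\frac{c^2\omega^2}{\beta r}\pi+\frac{c^2\sigma}\beta\cR,\\
(v,s)'&=-\frac\tau u(v,s)+O(\cE),\qquad
y'=-\frac\tau uy+O(|w|+r|\psi|),
\end{aligned}\right.
\end{equation}
where
\begin{equation}\label{R}
\cR=\frac\chi u+\frac\tau r\Big[\Big(1-\frac{2u^2}\beta\Big)\frac au
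+\Big(\frac{c^2}\beta-\Theta\Big)\vartheta-y\Big]
+\frac{u\psi}r\Big(\eta^2+\frac{2\tau^2}\beta\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $f_1,f_2,f_3$ be the right sides of the first three equations, including
\eqref{source}. They are $O(\cE)$. Subtracting $u$ times the first equation from the
second gives
\[
\beta\pi'=u\tau\pi+r\chi+f_2-uf_1 .
\]
Differentiate $r\chi$, and substitute $ub'$ from the third equation, $a'$ from the
first, and $\pi'$ from the last display. This gives
\[
r\chi'=\frac{u\tau}\beta r\chi+\frac{c^2\omega^2}\beta\pi
+i\eta u'b+i\eta f_3+\frac\tau\beta(uf_2-c^2f_1).
\]
Using $c^2P'=-uu'$ we find
\[
uf_2-c^2f_1=-2uu'a+u^2u'\vartheta-c^2\sigma(y+(\Theta-1)\vartheta)+2\tau\psi uu' .
\]
Now insert $i\eta b=(r\chi+\tau a)/u$, $i\eta f_3=\eta^2\psi uu'$ and $u'=c^2\sigma/\beta$
to obtain \eqref{R}. Similarly,
\[
rv'=-\frac\tau u\,rv+\frac\tau uf_3+i\eta\big(f_2+(c^2)'\pi+u'a\big).
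\]
The equations for $s$ and $y$ are immediate.
\end{proof}

For given $\pi$, the map $(a,b)\mapsto(\chi,v)$ has determinant $(u^2\eta^2-\tau^2)/r^2$.

\subsection{The limiting shock and the glancing cone}

By \eqref{J} and $\beta_0=u_0(1-m)$, the $\chi$-component of $J$ is
$-\frac2{\gamma+1}(\omega_0^2+m\tau^2)/r$. Hence
\begin{equation}\label{Delta}
\chi+\frac{c_0\omega_0}r\pi=-\frac{2\Delta}{(\gamma+1)r}\quad\text{on }J,\qquad
\Delta=\omega_0^2+2M\tau\omega_0+m\tau^2 .
\end{equation}
This is the classical Lopatinski determinant of the shock. From \eqref{vN},
\[
M^2-m=\frac{(\gamma-1)(1-m)^2}{2\gamma-(\gamma-1)m}>0,
\]
so $\Delta=(\omega_0+r_1\tau)(\omega_0+r_2\tau)$ with $r_1,r_2\ge0$. Since $\omega_0$ and
$\tau$ lie in the same quadrant,
\begin{equation}\label{Deltabound}
|\Delta|\ge|\omega_0|^2 .
\end{equation}

The \emph{glancing cone} of aperture $\delta$ is
\[
\Gamma_\delta=\{(\tau,\eta):\ \re\tau>0,\ \eta>0,\ |\zeta-i\sqrt{\beta_0}|\le\delta\},
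\qquad\zeta=\tau/\eta .
\]
We take $\delta\le\delta_0$, with $\delta_0$ small and fixed. As $\beta_0<1$, we have $r=\eta$
in $\Gamma_\delta$. There $\zeta^2-u^2$ is close to $-c^2$, so $(\pi,\chi,v,s,y)$ is a system of
coordinates uniformly equivalent to $(\pi,a,b,s,y)$, and
\begin{equation}\label{a}
a=\frac{uc^2\pi-\zeta\chi+iuv}{\zeta^2-u^2}.
\end{equation}
In the cone we write
\[
\Omega(x)=\zeta^2+\beta(x),\qquad \eps=\im\Omega=\im\zeta^2>0,\qquad z=\sqrt{\Omega_\infty}.
\]
Thus $|\Omega|+|z|^2\le C(\delta+q)$, and $z$ lies in the open first quadrant. We say that
$\psi$ is \emph{normalized} if $\tau\psi=-(\gamma+1)c_0^2/(4u_0)$. Then $\eta|\psi|\asymp1$,
and the $(\pi,\chi)$-components of $\psi J$ are $(1,\alpha)$, where
\begin{equation}\label{alpha}
\alpha=\frac{c_0^2}{2u_0\zeta}(\Omega_0+m\zeta^2)
=i\alpha_0+O(|\zeta-i\sqrt{\beta_0}|),\qquad
\alpha_0=\frac{mc_0^2\sqrt{\beta_0}}{2u_0}.
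\end{equation}

\section{Reduction to the constant layer}\label{reduction}

\subsection{Nonglancing frequencies}

\begin{prop}\label{nongl}
For each $\delta>0$ there are $q_0,C>0$ such that $D\ge1/C$ outside $\Gamma_\delta$
whenever $q\le q_0$.
\end{prop}

\begin{proof}
Constants in this proof depend on $\delta$. Let $U$ be a front-fixed solution and
$I=\int_0^\infty\cE\,dx<\infty$.

\textbf{1. Acoustic variables.} Outside $\Gamma_\delta$ we have $|\omega(x)|\ge r/C$ for all
$x$ when $q$ is small. Hence $(c\omega/r)'=O(\sigma)$, and \eqref{sys} gives
\[
Z_\pm'=\mu_\pm Z_\pm+O(\cE),\qquad Z_\pm=\chi\pm c\omega\pi/r .
\]
Integrate the equation for $Z_+$ from infinity and those for $Z_-,v,s$ from $0$. By
\eqref{mu},
\begin{equation}\label{ng1}
|Z_+|\le CI,\qquad |\pi|+|\chi|+|v|+|s|\le C(|U(0)|+I).
\end{equation}

\textbf{2. The remaining components.} Fix a small $c_1>0$. If $\re\tau\le c_1r$, then
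$|u^2\eta^2-\tau^2|\ge r^2/C$, and $(a,b)$ is controlled by $(\pi,\chi,v)$. If
$\re\tau>c_1r$, the equation $b'=-\tau b/u+O(r|\pi|+\cE)$ gives
$|b|\le|b(0)|+C\sup|\pi|+CI$, and $a=(i\eta ub-r\chi)/\tau$. In both cases
$|w|\le C(|U(0)|+I)$. The equation for $y$ then gives
\[
|U(x)|\le C(1+x)\big(|U(0)|+r|\psi|+I\big).
\]
Multiply by $\sigma\le Cqe^{-x/2}$ and integrate. For small $q$ we obtain
$I\le Cq(|U(0)|+r|\psi|)$.

\textbf{3. Conclusion.} Suppose \eqref{defect} holds with $r|\psi|=1$. By \eqref{Delta}
and \eqref{Deltabound}, $|Z_+(0)|\ge C^{-1}-C|h|$. By the first two steps,
$|Z_+(0)|\le Cq(1+|h|)$. Thus $|h|\ge1/C$ for small $q$.
\end{proof}

\subsection{Bounded glancing frequencies}

Inside the cone we use the limiting coefficients, and set $Z=\chi+c_\infty z\pi$.

\begin{prop}\label{bounded}
For each $R$ there are $q_0,C>0$ with the following property. If $q\le q_0$,
$(\tau,\eta)\in\Gamma_{\delta_0}$ and $\eta\le R$, then every front-fixed solution
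satisfies, with $\nu_0=|U(0)|+\eta|\psi|$,
\[
\sup|Z|+\int_0^\infty\cE\,dx\le Cq\nu_0,\qquad |w|\le C(1+x)\nu_0,\qquad
|y|\le C(1+x)^2\nu_0 .
\]
\end{prop}

\begin{proof}
Since $\eta\le R$, replacing the coefficients in the first two equations of \eqref{sys}
by their limits costs $O(\cE)$. Therefore
\begin{equation}\label{triang}
Z'=\mu_+(\infty)Z+O(\cE),\qquad
\pi'=\mu_-(\infty)\pi+\frac\eta{\beta_\infty}Z+O(\cE).
\end{equation}
With $I=\int\cE$, we obtain successively $|Z|\le CI$, $|w|\le C(|U(0)|+(1+x)I)$ and
$|y|\le C(1+x)^2(\nu_0+I)$. Hence $I\le Cq(\nu_0+I)$, and the result follows for small $q$.
\end{proof}

\section{The high-frequency limit at glancing}\label{HF}

In this section we work with bounded solutions $W$ of \eqref{lin} itself, so that
\eqref{sys} applies with $\psi=0$. Constants are independent of $\delta\le\delta_0$.

\subsection{Decoupling}

\begin{lem}\label{decouple}
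Let $(\tau,\eta)\in\Gamma_{\delta_0}$, $\eta\ge1$, and let $q$ be small. To each bounded
solution $W$ one can associate exponentially decaying functions $A=(A_1,A_2)$ and $V$,
with values in $\CC^2$ and $\CC^3$, such that
\begin{gather}
V(0)=(v,s,y)(0),\qquad A(0)=(\pi,\chi)(0)+O(q\eta^{-1}|V(0)|),\label{A0}\\
A'=\eta\cA A+\sigma GA+O\big(\sigma\eta^{-1}(|A|+|V|)\big),\qquad
\cA=\frac1\beta\begin{pmatrix}0&1\\c^2\Omega&0\end{pmatrix},\label{Aeq}\\
\int_0^\infty\sigma|V|^2\le C\Big(q|V(0)|^2+\int_0^\infty\sigma|A|^2\Big).\label{Vest}
\end{gather}
The matrix $G(x,\zeta)$ is bounded, and
\begin{equation}\label{G21}
G_{21}=-\,i\,c_0^2N/\sqrt{\beta_0}+O\big(|\zeta-i\sqrt{\beta_0}|+q\big).
\end{equation}
\end{lem}

\begin{proof}
\textbf{1. Removing the drift.} Multiply $(\pi,\chi)$ and $(v,s,y)$ by the bounded factor
$\exp(-\int_0^xu\tau/\beta)$. Call the results $A^\circ$ and $V=(V_1,V_2)$, where
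$V_1\in\CC^2$ corresponds to $(v,s)$. Put $\varsigma=\zeta c^2/(u\beta)$, so that
$\re\varsigma>0$. Lemma \ref{system} and its proof give
\begin{gather*}
(A^\circ)'=\eta\cA A^\circ+\sigma(GA^\circ+\tilde GV),\\
V_1'=-\eta\varsigma V_1+O(\sigma(|A^\circ|+|V|)),\qquad
V_2'=-\eta\varsigma V_2+O(|A^\circ|+|V_1|).
\end{gather*}
Here $G$ and $\tilde G$ are smooth functions of $(\zeta,u,c,\Theta)$.

To find $G_{21}$, set $\pi=1$ and $\chi=v=s=y=0$ in $c^2\cR/\beta$. At $\zeta^2=-\beta$,
\eqref{a} gives $a=-u$, and the bracket in \eqref{R} equals
\[
-1+\frac{2u^2}\beta+(\gamma-1)\Big(\frac{c^2}\beta-\Theta\Big)
=-\frac{c^2-(\gamma+2)u^2}\beta-(\gamma-1)(\Theta-1).
\]
At $x=0$ this is $-N$, which proves \eqref{G21}.

\textbf{2. Removing $\tilde G$.} The eigenvalues of $\cA$ are small and $|\varsigma|\ge1/C$.
Hence $X=(\cA+\varsigma)^{-1}\tilde G$ and $X'$ are bounded. Set
$A=A^\circ+\sigma\eta^{-1}XV$. On differentiating, the terms of size $\sigma|V|$ combine
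into $\sigma(\tilde G-\varsigma X)V=\sigma\cA XV$. This gives \eqref{Aeq}, and \eqref{A0} is
clear.

\textbf{3. The convected variables.} Since $\sigma'\le-\sigma/2$ and $\sigma\le Cq$,
\begin{align*}
(\sigma|V_1|^2)'&\le-\tfrac12\sigma|V_1|^2+Cq\sigma(|A^\circ|^2+|V|^2),\\
(\sigma|V_2|^2)'&\le-\tfrac14\sigma|V_2|^2+C\sigma(|A^\circ|^2+|V_1|^2).
\end{align*}
Add a small multiple of the second inequality to the first and integrate. As
$|A^\circ|\le|A|+Cq|V|$, this gives \eqref{Vest} for small $q$.
\end{proof}

\subsection{The symmetrizer}

Introduce the real quadratic forms
\[
F_1=\im(\bar A_1A_2),\qquad F_2=|A_2|^2-c^2(\re\Omega)|A_1|^2,\qquad F_3=\re(\bar A_1A_2).
\]
For $\ell\in\RR$ and $L\ge1$ set
\begin{equation}\label{Sigma}
\Sigma=F_1-kF_2+L\Big(\eps+\frac\sigma\eta\Big)F_3,\qquad
k=\frac{\ell u_0}{c_0^2\sqrt{\beta_0}} .
\end{equation}

\begin{prop}\label{symm}
Given $\ell_1,c_1>0$ there is $L_0$ with the following property. For each $L\ge L_0$
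there are $\delta,R,q_0,C_L>0$ such that
\[
\Sigma(0)\le C_L\,q\,\eta^{-1}|V(0)|^2
\]
for all bounded solutions, provided $q\le q_0$, $(\tau,\eta)\in\Gamma_\delta$, $\eta\ge R$, and
\begin{equation}\label{interior}
|\ell|\le\ell_1,\qquad \ell n-N\ge c_1 .
\end{equation}
\end{prop}

\begin{proof}
Put $\delta'=\delta+q+\eta^{-1}$ and $\varrho=\sigma(\delta'|A|^2+\eta^{-1}|V|^2)$. From
\eqref{Aeq}, \eqref{G21}, \eqref{betaprime} and $|\Omega|\le C\delta'$ we compute
\begin{align*}
F_1'&=\frac{\eta\eps c^2}\beta|A_1|^2-\sigma\frac{c_0^2N}{\sqrt{\beta_0}}|A_1|^2
+O(\sigma|A||A_2|+\varrho),\\
F_2'&=\frac{2\eta\eps c^2}\beta F_1-\sigma\frac{c_0^4n}{u_0}|A_1|^2
+O(\sigma|A||A_2|+\varrho),\\
F_3'&=\frac\eta\beta\big(|A_2|^2+O(\delta')|A_1|^2\big)+O(\sigma|A|^2+\varrho).
\end{align*}
The term containing $n$ comes from differentiating the coefficient $\re\Omega$ of $F_2$.
Since $\eps$ is independent of $x$ and $\eps+\sigma/\eta\le C\delta'$,
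\begin{multline*}
\Sigma'=\frac{\eta\eps}\beta\Big[c^2|A_1|^2-2kc^2F_1+L|A_2|^2+O(L\delta')|A|^2\Big]\\
+\sigma\Big[\frac{c_0^2}{\sqrt{\beta_0}}(\ell n-N)|A_1|^2+\frac L\beta|A_2|^2
+O(|A||A_2|)\Big]+O(L\varrho).
\end{multline*}
The implied constants do not depend on $L$. By \eqref{interior}, if $L$ is large and then
$L\delta'$ is small, both brackets are at least $|A|^2/C$. Decreasing $L\delta'$ further,
we find
\[
\Sigma'\ge C^{-1}\sigma|A|^2-CL\eta^{-1}\sigma|V|^2 .
\]
Integrate over $(0,\infty)$, using $\Sigma(\infty)=0$ and \eqref{Vest}. For $R$ large the
term $CL\eta^{-1}\int\sigma|A|^2$ is absorbed.
\end{proof}

The value of the main part of $\Sigma$ on the data $(1,\alpha)$ of \eqref{alpha} is
\begin{equation}\label{Sigma0}
\Sigma_0=\im\alpha-k\big(|\alpha|^2-c_0^2\re\Omega_0\big)+L\eps\re\alpha .
\end{equation}

\begin{cor}\label{hfcor}
Under the hypotheses of Proposition \ref{symm}, suppose \eqref{defect} holds with $\psi$
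normalized and $|h|\le1$. Then $\Sigma_0\le C_L(q\eta^{-1}+|h|)$.
\end{cor}

\begin{proof}
We have $\psi=O(\eta^{-1})$. The first four components of $\oW'(0)$ are $O(q)$ and the last
is $-1$. Thus \eqref{A0} gives $V(0)=O(1)$ and $A(0)=(1,\alpha)+O(q\eta^{-1}+|h|)$. Apply
Proposition \ref{symm}.
\end{proof}

\section{The small heat release limit}\label{weak}

Here $m\in(0,1)$ and $\theta$ are fixed, so $u_0,c_0,\beta_0$ and $\alpha_0>0$ do not depend
on $q$.

\subsection{Stability}

\begin{proof}[Proof of Theorem \ref{thm1}(a)]
\textbf{1. High glancing frequencies.} The hypothesis provides a number $\ell$ with
\begin{equation}\label{two}
\ell n-N>0,\qquad \ell<2/m .
\end{equation}
Indeed, take $\ell$ large and negative if $n<0$, and slightly less than $2/m$ if
$\Lambda>0$. Fix $L$, $\delta$ and $R$ by Proposition \ref{symm}. As $k\alpha_0=\ell m/2$,
\eqref{alpha} and \eqref{Sigma0} give
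\[
\Sigma_0=\alpha_0(1-\ell m/2)+O(L\delta).
\]
After decreasing $\delta$, this has a positive lower bound. Corollary \ref{hfcor} then gives
$D\ge1/C$ in $\Gamma_\delta\cap\{\eta\ge R\}$ for small $q$.

\textbf{2. Bounded glancing frequencies.} Let $(\tau,\eta)\in\Gamma_\delta$, $\eta\le R$, and
suppose \eqref{defect} holds with $\psi$ normalized. Then
\[
Z(0)=\alpha+c_\infty z+O(|h|)=i\alpha_0+O\big(\sqrt{\delta+q}+|h|\big).
\]
Proposition \ref{bounded} gives $|Z(0)|\le Cq(1+|h|)$. Decreasing $\delta$ once more, we
conclude that $D\ge1/C$ in this region for small $q$.

\textbf{3. Other frequencies.} With $\delta$ now fixed, apply Proposition \ref{nongl}.
\end{proof}

\subsection{Instability}

\begin{proof}[Proof of Theorem \ref{thm1}(b)]
\textbf{1. A bound state.} Put $n_1=(\gamma-1)n>0$. For $\nu$ large, the Dirichlet operator
$-\D_x^2-\nu^2n_1e^{-x}$ on $(0,\infty)$ has a quadratic form taking negative values. Its
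essential spectrum is $[0,\infty)$, so it has a negative eigenvalue $-\nu^2\lambda_0$. Fix
such a $\nu$ and a real decaying eigenfunction:
\[
f''=\nu^2(\lambda_0-n_1e^{-x})f,\qquad f(0)=0,\qquad f'(0)=\nu .
\]
Multiplying by $f'$ and integrating gives
\begin{equation}\label{rellich}
n_1\int_0^\infty e^{-x}f^2\,dx=1 .
\end{equation}
Let
\[
\cA_*=\nu\begin{pmatrix}0&1\\\lambda_0-n_1e^{-x}&0\end{pmatrix}.
\]
Since $\lambda_0>0$, the system $\phi'=\cA_*\phi$ has an exponential dichotomy on
$(0,\infty)$. Its decaying solutions are the multiples of $\phi^0=(f,f'/\nu)$, and
$\phi^0_2(0)=1$. Variation of constants therefore gives
\begin{equation}\label{dich}
\|\phi\|_{H^1}\le C\big(|\phi_2(0)|+\|\phi'-\cA_*\phi\|_{L^2}\big)\qquad
\text{for }\phi\in H^1(0,\infty).
\end{equation}

\textbf{2. Scaling.} Define
\[
\lambda_1=-\frac{M\Lambda}{n\sqrt{\beta_0}\,\nu\|f\|_{L^2}^2}>0,
\]
and let $\lambda$ range over the disc
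$\mathbb B=\{|\lambda-\lambda_0-i\sqrt q\lambda_1|\le\frac12\sqrt q\lambda_1\}$. Take
\[
\eta=\frac{\nu\beta_0}{c_0\sqrt q},\qquad \zeta=\sqrt{q\lambda-\beta_\infty}.
\]
On $\mathbb B$ we have $\im\lambda\asymp\sqrt q$. Hence $\zeta=i\sqrt{\beta_0}+O(q)$ and
$\re\tau=\eta\re\zeta\asymp q$.

For a bounded solution $W$, let $A,V$ be given by Lemma \ref{decouple}, and set
$\phi=(A_1,A_2/(c_0\sqrt q))$. By \eqref{well}, $\Omega/q=\lambda-n_1e^{-x}+O(q)$. Thus
\eqref{Aeq}, \eqref{G21} and \eqref{sigma} give
\begin{equation}\label{scaledsys}
\phi'=\cA_*\phi+\begin{pmatrix}0\\
\big[\nu(\lambda-\lambda_0)-i\sqrt q\,g\,e^{-x}\big]\phi_1\end{pmatrix}
+O(q|\phi|+\sigma|V|),
\end{equation}
where $g=(\gamma-1)MN/\sqrt{\beta_0}$. By \eqref{Vest}, the last term has $L^2$ norm at most
$Cq(\|\phi\|_{L^2}+|V(0)|)$. For small $q$, \eqref{dich} implies
\begin{equation}\label{apriori}
\|\phi\|_{H^1}\le C(|\phi_2(0)|+|V(0)|).
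\end{equation}

\textbf{3. A holomorphic Evans function.} Let $e_\pi$ be the vector with $\pi=1$ and
$\chi=v=s=y=0$ at $x=0$. By \eqref{apriori} and \eqref{A0}, $e_\pi\notin\EE^-$. By Lemma
\ref{dim} there is then a unique $d(\lambda)$, holomorphic near $\mathbb B$, such that
\[
\frac{c_0\sqrt q}{i\alpha_0}\,\psi\big(J-\oW'(0)\big)+d(\lambda)e_\pi\in\EE^-,
\]
where $\psi$ is normalized. Zeros of $d$ are zeros of $D$. Since $\alpha=i\alpha_0+O(q)$ and
$c_0/\alpha_0=2M/(m\sqrt{\beta_0})$, the corresponding solution has
\[
\phi_1(0)=d-i\sqrt q\frac{2M}{m\sqrt{\beta_0}}+O(q),\qquad
\phi_2(0)=1+O(q),\qquad V(0)=O(\sqrt q).
\]
By \eqref{apriori} it is bounded in $H^1$. Applying \eqref{dich} to $\phi-\phi^0$ gives
$\|\phi-\phi^0\|_{H^1}=O(\sqrt q)$.

\textbf{4. Location of the zero.} Integrate $(\phi_1f'/\nu-\phi_2f)'$ over $(0,\infty)$, using
\eqref{scaledsys}. With \eqref{rellich} this gives
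\begin{align*}
\phi_1(0)&=\int_0^\infty\big[\nu(\lambda-\lambda_0)-i\sqrt q\,g\,e^{-x}\big]\phi_1f\,dx+O(q)\\
&=\nu\|f\|_{L^2}^2(\lambda-\lambda_0)-i\sqrt q\frac{MN}{n\sqrt{\beta_0}}+O(q).
\end{align*}
Comparing the two expressions for $\phi_1(0)$ and recalling that $\Lambda=2n/m-N$, we obtain
\[
d(\lambda)=\nu\|f\|_{L^2}^2\big(\lambda-\lambda_0-i\sqrt q\lambda_1\big)+O(q).
\]
By Rouch\'e's theorem, $d$ has a zero in $\mathbb B$ for all small $q$.
\end{proof}

\section{The high overdrive limit}\label{over}

Now $Q$ and $E$ are fixed, so that $m=\gamma q/Q$ and $\theta=O(q)$. At $m=0$ the determinant
\eqref{Delta} vanishes at glancing. We must therefore compute the terms of order $q$ there
even at bounded frequencies. Set
\[
K=\gamma^2-3\gamma+3>0 .
\]

\subsection{Expansion at bounded glancing frequencies}\label{expansion}

In this subsection and in the estimates that use it, $u,c,\beta$ written without argument or
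subscript denote the constants obtained for $m=q=0$:
\[
u=\beta=\frac{\gamma-1}{\gamma+1},\qquad c^2=\frac{2\gamma u}{\gamma+1}=(1+u)\beta .
\]
The profile differs from them by $O(q)$, and $n=2-\gamma+O(q)$. Define
\begin{gather}
\xi=\frac{i\eta c^2}{u\sqrt\beta},\qquad
B(\xi)=\frac{\gamma^2}{(\gamma+1)Q}+H(\xi),\notag\\
H(\xi)=(1-K)\xi+K-\frac{K+1}{1+\xi}+\frac1{(1+\xi)^2}.\label{H}
\end{gather}
We write $Z[h]$ for the value of $Z=\chi+c_\infty z\pi$ on a vector $h$ at $x=0$.

\begin{prop}\label{born}
Fix $R$. Let $(\tau,\eta)\in\Gamma_{\delta_0}$, $\eta\le R$, and let $q$ be small. If
\eqref{defect} holds with $\psi$ normalized and $|h|\le1$, then
\begin{equation}\label{disp}
cz+i\sqrt\beta\,qB(\xi)+Z[h]=O\big(q|h|+|z|^2+q^2\big),
\end{equation}
with a constant depending on $R$.
\end{prop}

\begin{proof}
Put $\epsilon_1=q+|z|+|h|$, $\tau_*=i\sqrt\beta\,\eta$ and $\mu=u\tau_*/\beta$. Then
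\[
\xi=\mu+\tau_*/u,\qquad \zeta=i\sqrt\beta+O(q+|z|^2),\qquad
\mu_\pm(\infty)=\mu+O(\epsilon_1).
\]

\textbf{1. The solution to leading order.} By \eqref{J}, up to errors $O(\epsilon_1)$,
\[
\pi(0)=s(0)=1,\qquad a(0)=-\frac{\gamma u}{\gamma-1},\qquad y(0)=0,\qquad \tau\psi=-\frac\gamma2 .
\]
Define
\[
\pi^\circ=e^{\mu x},\quad s^\circ=e^{-\tau_*x/u},\quad
\vartheta^\circ=(\gamma-1)\pi^\circ+s^\circ,\quad a^\circ=-\frac{u\vartheta^\circ}{\gamma-1},
\]
and let $y^\circ$ solve $(\tau_*+u\D_x)y^\circ=a^\circ+\gamma/2$ with $y^\circ(0)=0$.

Proposition \ref{bounded} gives $Z=O(q)$ and $\int\cE=O(q)$. We also use the inequality
$|e^{t_1}-e^{t_2}|\le|t_1-t_2|$ for $\re t_1,\re t_2\le0$. From \eqref{triang} and \eqref{sys} we
see that
\[
\pi-\pi^\circ,\qquad \chi,\qquad s-s^\circ,\qquad v-v(0)s^\circ
\]
are all $O(\epsilon_1(1+x))$. By \eqref{a}, to the same accuracy $a$ is $-u\pi^\circ$ plus a
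multiple of $s^\circ$. Its value at $0$ then shows that $a-a^\circ=O(\epsilon_1(1+x))$. The last
equation of \eqref{lin}, with \eqref{source}, gives $y-y^\circ=O(\epsilon_1(1+x)^2)$. Substituting
in \eqref{R},
\begin{equation}\label{R0}
\cR=i\sqrt\beta\,\cR^\circ+O(\epsilon_1(1+x)^2),\qquad
\cR^\circ=(1-2u)\frac{a^\circ}u+(1+u)\vartheta^\circ-y^\circ-\frac\gamma2 .
\end{equation}

\textbf{2. The equation for $Z$.} Since $\Omega=z^2+\beta(x)-\beta_\infty$, \eqref{sys} gives
$Z'=\mu_+(\infty)Z+F$ with
\[
F=\frac{c(x)^2}{\beta(x)}\Big(\eta(\beta(x)-\beta_\infty)\pi+\sigma\cR\Big)
+O(\sigma|Z|+|z|\cE).
\]
As $Z$ decays, $Z(0)+\int_0^\infty e^{-\mu_+(\infty)x}F\,dx=0$. Write
$\langle f\rangle=\int_0^\infty e^{-(1+\mu)x}f\,dx$. We use \eqref{sigma}, \eqref{well},
\eqref{R0} and the identity $-\eta c^2/\beta=i\sqrt\beta\,\xi$ to obtain
\begin{equation}\label{Z0a}
Z(0)+i\sqrt\beta\,q(\gamma-1)\big[(2-\gamma)\xi+\langle\cR^\circ\rangle\big]=O(q\epsilon_1).
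\end{equation}
On the other hand $Z(0)=\alpha+c_\infty z+Z[h]$. By \eqref{well},
$\Omega_0=z^2-(\gamma-1)(2-\gamma)q+O(q^2)$, so \eqref{alpha} gives
\begin{equation}\label{Z0b}
Z(0)=cz+Z[h]+i\sqrt\beta\Big[\frac{\gamma m}{\gamma+1}+\gamma(2-\gamma)q\Big]+O(|z|^2+q^2).
\end{equation}

\textbf{3. Evaluation of the integral.} Put $X=1/(1+\xi)$. Then
$\langle\vartheta^\circ\rangle=\gamma-1+X$ and $\langle1\rangle=1/(1+\mu)$. Integrating the
equation for $y^\circ$ by parts gives
\[
u(1+\xi)\langle y^\circ\rangle=\langle a^\circ\rangle+\tfrac\gamma2\langle1\rangle .
\]
Since $1+u+u\xi=(1+u)(1+\mu)$, it follows that
\[
\Big\langle y^\circ+\frac\gamma2\Big\rangle
=\frac Xu\langle a^\circ\rangle+\frac{\gamma^2X}{\gamma-1}.
\]
Also $-(1-2u)+(\gamma-1)(1+u)=2\gamma-3$. Therefore
\[
(\gamma-1)\langle\cR^\circ\rangle=(2\gamma-3+X)(\gamma-1+X)-\gamma^2X .
\]
Adding $\gamma(2-\gamma)+(\gamma-1)(2-\gamma)\xi$ to this gives exactly $H(\xi)$. Thus \eqref{Z0a}
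and \eqref{Z0b} yield \eqref{disp}.
\end{proof}

\begin{lem}\label{Hlem}
If $Q<Q_*$, then $\inf_{t>0}\re B(it)>0$. If $Q>Q_*$, there is $t>0$ with $\re B(it)<0$ and
$\im B(it)>0$.
\end{lem}

\begin{proof}
With $j=1/(1+t^2)\in(0,1)$, \eqref{H} gives
\[
\re H(it)=(1-j)(K-2j),\qquad \im H(it)=t(1-j)(2j+1-K).
\]
If $K\ge2$, that is if $\gamma\ge(3+\sqrt5)/2$, then $\re H\ge0$. If $K<2$, the minimum of
$\re H$ is $-(2-K)^2/8$. It is attained at $j=(K+2)/4$, where $2j+1-K=(4-K)/2>0$. Since
$2-K=3\gamma-\gamma^2-1$, the result follows from \eqref{Qstar}.
\end{proof}

\subsection{Stability}

\begin{proof}[Proof of Theorem \ref{thm2}(a)]
\textbf{1. High glancing frequencies.} As $m\to0$ we have $M^2\to(\gamma-1)/(2\gamma)$,
$n\to2-\gamma$ and $N\to3-2\gamma$. Hence
\[
\frac n{2M^2}-N\longrightarrow\frac K{\gamma-1}>0 .
\]
We may therefore fix $d_0>0$ so that both numbers $\ell_\pm=(1\pm d_0)/(2M^2)$ satisfy
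\eqref{interior}, with $\ell_1$ and $c_1$ independent of small $m$. At a given frequency use
$\ell_+$ if $\re\Omega_0\ge0$ and $\ell_-$ otherwise.

Put $\alpha_1=c_0^2/(2u_0\sqrt{\beta_0})$, so that $kc_0^2=2M^2\ell\alpha_1$. Since
$\zeta=i\sqrt{\beta_0}+O(|\Omega_0|)$, \eqref{alpha} gives
\[
\alpha=\alpha_1\big(\eps+i(m\beta_0-\re\Omega_0)\big)+O(|\Omega_0|^2+m|\Omega_0|).
\]
Substituting in \eqref{Sigma0}, we find
\[
\Sigma_0=\alpha_1\big(m\beta_0+d_0|\re\Omega_0|+L\eps^2\big)
+O\big((1+L\delta)(|\Omega_0|^2+m|\Omega_0|+m^2)\big),
\]
with a constant independent of $L$ and $\delta$. Recall that
$|\Omega_0|^2=|\re\Omega_0|^2+\eps^2$ and $|\Omega_0|\le C\delta$. Choose $L$ large, and then
$\delta\le1/L$ small. For small $m$ the error is absorbed, and $\Sigma_0\ge m/C$. Since $q=O(m)$,
Corollary \ref{hfcor} gives $D\ge m/C$ in $\Gamma_\delta\cap\{\eta\ge R\}$, once $R$ is large
enough.

\textbf{2. Bounded glancing frequencies.} Fix this $R$ and let $\eta\le R$. Since $\im z>0$, Lemma
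\ref{Hlem} shows that the imaginary part of $cz+i\sqrt\beta\,qB$ is at least $q/C$. Its modulus is
also at least $c|z|-Cq$, because $B$ is bounded. Hence
\[
|cz+i\sqrt\beta\,qB|\ge(|z|+q)/C .
\]
Decrease $\delta$ so that the terms $|z|^2+q^2$ in \eqref{disp} are absorbed for small $q$. Then
\eqref{disp} gives $|h|\ge q/C$, so $D\ge m/C$ in this region.

\textbf{3. Other frequencies.} Proposition \ref{nongl} is uniform down to $m=0$, and covers the
complement of $\Gamma_\delta$.
\end{proof}

\subsection{Instability}

\begin{proof}[Proof of Theorem \ref{thm2}(b)]
Fix $\eta>0$ so that $\xi=it$, with $t$ given by Lemma \ref{Hlem}. Then
\[
z_1=-i\sqrt\beta\,B(\xi)/c
\]
lies in the open first quadrant and does not depend on $q$. Choose a closed disc $\mathbb B$
centered at $z_1$ inside this quadrant. Let $z$ range over $q\mathbb B$, and set
$\zeta=\sqrt{z^2-\beta_\infty}$. Then $(\tau,\eta)\in\Gamma_{\delta_0}$ and $\re\tau\asymp q^2$.

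Let $e_\chi$ be the vector with $\chi=1$ and $\pi=v=s=y=0$ at $x=0$. Proposition \ref{bounded} with
$\psi=0$ shows that $e_\chi\notin\EE^-$ for small $q$. Hence there is a unique $d(z)$, holomorphic
near $q\mathbb B$, such that \eqref{defect} holds with $\psi$ normalized and $h=d(z)e_\chi$. For this
solution $Z(0)=d+O(q)$, while $|Z(0)|\le Cq(1+|d|)$ by Proposition \ref{bounded}. Thus $d=O(q)$, and
Proposition \ref{born} gives
\[
d(z)=-c\,(z-qz_1)+O(q^2).
\]
By Rouch\'e's theorem $d$ has a zero in $q\mathbb B$ for all small $q$. It is a zero of $D$.
\end{proof}

\appendix

\section{The linearized jump conditions}\label{jump}

Suppose the unburnt gas, with $\rho_-=1$ and $c_-^2=m$, enters a shock with relative normal speed
$\mathsf U$. The Rankine--Hugoniot conditions give the relative normal speed, pressure and density
behind it:
\[
\mathsf u=\frac{(\gamma-1)\mathsf U+2m/\mathsf U}{\gamma+1},\qquad
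\mathsf p=\frac{2\mathsf U^2-(\gamma-1)m/\gamma}{\gamma+1},\qquad
\rho=\frac{\mathsf U}{\mathsf u}.
\]
The tangential velocity and $Y$ are continuous. Taking $\mathsf U=1$ gives \eqref{vN}. At this
value, using $\gamma\mathsf p=c_0^2/u_0$,
\[
\frac{dP}{d\mathsf U}=\frac{4u_0}{(\gamma+1)c_0^2},\qquad
\frac{d\mathsf u}{d\mathsf U}=\frac{\gamma-1-2m}{\gamma+1},\qquad
\frac{d\log\rho}{d\mathsf U}=\frac{4m}{(\gamma+1)u_0}.
\]

For a front $x=\Psi(t,x_2)$ we have $\mathsf U=1-\Psi_t$ to first order. The velocity behind the
front is, to the same order,
\[
u=\Psi_t+\mathsf u,\qquad u_2=(1-u_0)\Psi_{x_2},\qquad 1-u_0=\frac{2(1-m)}{\gamma+1}.
\]
Take $\Psi=\psi e^{\tau t+i\eta x_2}$ and recall that $S=P-\log\rho$. The perturbation of
$(P,u,u_2,S,\log Y)$ on the displaced front then has amplitude $\psi J$, with $J$ as in \eqref{J}.
The same perturbation equals $W(0)+\psi\oW'(0)$, which proves \eqref{bc}.

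\end{document}
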